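\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathsf E}
\newcommand\R{\mathbb R}
\newcommand\M{\mathcal M}
\newcommand\X{\mathcal X}
\newcommand\D{\mathcal D}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\rank{rank}

\newtheorem{statement}{Statement}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Widths and non-rigidity of orthogonal polynomials and Laplace
eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no system of orthogonal polynomials on the line is rigid in
$L_q$, $1\le q<2$. Whatever the measure, the first $N$ orthonormal polynomials
lie within $N^{-c}$ of a linear space of dimension $N^{1-c}$, where
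$c=c(q)>0$. The eigenfunctions of the Laplacian on any closed Riemannian
manifold are not rigid either, and for spectral clusters we find the sharp
exponent of the error. Earlier results of this kind concerned characters of
abelian groups. Our proofs need no group structure: they use a way to move a
row of a matrix into a few columns modulo a subspace of small dimension.

We also treat polynomials in several variables, products of systems, Wiener
classes, and approximation of the Rademacher chaos in measure.
\end{abstract}

\section{Introduction}
We study which orthonormal systems are rigid in $L_q$ for $q<2$. The question
belongs to the programme begun by Yu.~Malykhin~\cite{M22,M24} and developed by
Malykhin and K.~Ryutin~\cite{MR24}. Its discrete counterpart is the rigidity of
matrices, see~\cite{AW17,DL20}.

As in these papers, a system of $N$ functions is called \textit{rigid} if a
subspace has to be of dimension comparable to $N$ in order to approximate all
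of them well. The word is informal. Exact statements use the Kolmogorov widths
$$
d_n(K,X):=\inf_{\dim Q\le n}\,\sup_{f\in K}\rho(f,Q)_X,\qquad
\rho(f,Q)_X:=\inf_{g\in Q}\|f-g\|_X,
$$
where $Q$ runs over linear subspaces of $X$. In $L_2$ any $N$ orthonormal
functions have $d_n=\sqrt{1-n/N}$, so there every system is rigid.

All functions below are real, and $L_q$ is taken with respect to a probability
measure. We put $1/q'=1-1/q$ and
$$
\alpha:=\frac1q-\frac12 .
$$
By H\"older's inequality,
\begin{equation}\label{holder}
\|uf\|_q\le\Bigl(\int u\,d\mu\Bigr)^{\alpha}\|f\|_2,
\qquad\mbox{if $0\le u\le1$ and $1\le q<2$.}
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{Main results.}
Independent and unconditional systems are rigid in $L_q$. For $q>1$, so is any
system that has a biorthogonal one with bounded weak moments of order
$q'$~\cite{M24,MR24}. The first classical system found to be non-rigid was the
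Walsh system~\cite{M22}, with a proof based on the work of J.~Alman and
R.~Williams~\cite{AW17}.

The case of the trigonometric system was raised in~\cite{M24} and settled in
2026. A.~Sinai~\cite{S26} obtained the error $o(1)$ in dimension $o(N)$.
Malykhin~\cite{M26} obtained the error $N^{-\alpha+\eta}$ in dimension
$N^{1-a}$, $a=a(\eta)>0$, and proved the same for the characters of any finite
abelian group. These arguments factor a Fourier matrix into a Kronecker product
of many smaller ones. This leaves open whether non-rigidity is an arithmetic
accident or a common feature of the classical systems of analysis. We show that
it is a common feature.

\begin{theorem}\label{th_poly}
For every $q\in[1,2)$ there are $c=c(q)>0$ and $N_0=N_0(q)$ with the following
property. Let $\mu$ be any probability measure on $\R$ with infinite support
and finite moments, and let $p_0,p_1,\ldots$ be its orthonormal polynomials.
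Then for $N\ge N_0$
$$
d_n(\{p_0,\ldots,p_{N-1}\},L_q(\mu))\le N^{-c},\quad\mbox{if $n\ge N^{1-c}$.}
$$
\end{theorem}

No regularity of $\mu$ is assumed, and the constants do not depend on $\mu$. We
do not know of an earlier result even for the Legendre polynomials. The power
form of the bound is the right one: a uniformly bounded orthonormal system has
$d_n\ge c\min\{1,n^{-1/q}N^{1/2}\}$ for $n\le N/2$, see~\cite{M26}.

Now let $\M$ be a closed Riemannian manifold of dimension $d$ with normalized
volume $\mu$. Let $\varphi_1,\varphi_2,\ldots$ be any orthonormal eigenbasis of
$\D:=\sqrt{-\Delta}$, with eigenvalues $\lambda_1\le\lambda_2\le\ldots$. Denote
by $E(I)$ the span of the $\varphi_i$ with $\lambda_i\in I$. Consider the set
of spectral clusters
$$
\mathcal C_\Lambda:=\bigcup_{0\le\lambda\le\Lambda}
\{f\in E([\lambda,\lambda+1])\colon\|f\|_2\le1\}.
$$
It contains $\varphi_1,\ldots,\varphi_N$, where
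$N:=\dim E([0,\Lambda])\asymp\Lambda^d$.

\begin{theorem}\label{th_manifold}
For every $\eta>0$ there is $a=a(\eta)>0$ such that for all
$\Lambda\ge\Lambda_0(\M,\eta)$ and $1\le q<2$
$$
d_n(\mathcal C_\Lambda,L_q(\M))\le\Lambda^{-\alpha+\eta},
\quad\mbox{if $n\ge\Lambda^{d-a}$.}
$$
The exponent is sharp on every manifold: for $1<q<2$ and $\Lambda\ge1$
$$
d_n(\mathcal C_\Lambda,L_q(\M))\ge c(\M,q)\Lambda^{-\alpha},
\quad\mbox{if $n\le N/2$.}
$$
\end{theorem}

Thus the first $N$ elements of any eigenbasis are approximated with the error
$N^{-\alpha/d+o(1)}$ by a space of dimension $o(N)$. On the sphere this
includes the bases obtained by an independent random rotation of each
eigenspace. For the circle we recover Malykhin's theorem on the trigonometric
system. The characters of a torus of dimension $d\ge2$ admit the smaller error
$N^{-\alpha+\eta}$ by~\cite{M26}; the lower bound shows that this is no longer
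possible once linear combinations within a cluster are allowed.

Both theorems come from one finite-dimensional fact. We write $\|\Theta\|$ for
the operator norm with respect to the Euclidean (Frobenius) norm on
$\R^{b\times b}$.

\begin{theorem}\label{th_transp}
For every $\delta>0$ there is $\beta=\beta(\delta)\in(0,1)$ such that, for all
sufficiently large $b=2^s$, there is a linear operator $\Theta$ on
$\R^{b\times b}$ with
$$
\rank(\mathrm{Id}-\Theta)\le b^{2-\beta},\qquad \|\Theta\|\le b^{\delta},
$$
and with the following property. For every row $\omega$ there is a set
$\Gamma(\omega)$ of at most $b^\delta$ columns such that $\Theta X$ is
supported in these columns whenever $X$ is supported in the row $\omega$.
\end{theorem}

The same is true for matrices with entries in $\R^D$: we replace $\Theta$ by
$\Theta\otimes\mathrm{Id}_D$, and the rank is multiplied by $D$.

Let us outline how this is used. We arrange the space of functions in a table.
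Its rows are ranges of degrees or of frequencies, and its columns are small
pieces of the domain. The cells are large enough for the two partitions to be
almost compatible. Each function of the system lies in one row. Modulo a space
of small dimension, Theorem~\ref{th_transp} replaces it by a function that has
only slightly larger $L_2$-norm and lives in a few columns. By~\eqref{holder}
such a function is small in $L_q$. One step of this kind proves
Theorem~\ref{th_poly}. For the sharp exponent in Theorem~\ref{th_manifold} we
repeat the step on several scales.

\paragraph{Origin of the method.}
Modulo skew-symmetric matrices, any matrix equals its transpose. This gives a
version of Theorem~\ref{th_transp} with rank about $b^2/2$, and it accounts for
the non-rigid mixed-norm example in~\cite[Section~3]{MR24}; see
also~\cite{MR25}. We lower the rank by the interpolation argument
of~\cite{AW17}, in a spectral form close to that of~\cite{M26}. The
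compatibility of space and frequency partitions is the idea behind butterfly
algorithms~\cite{MB96,OWR10}. Cutting a Jacobi matrix into blocks goes back to
the divide and conquer method~\cite{C81}. The lower bound in
Theorem~\ref{th_manifold} is E.D.~Gluskin's duality argument as presented
in~\cite{MR24}.

The three theorems are proved in Section~\ref{sec_proofs}. Further applications
are collected in Section~\ref{sec_examples}.

\section{Proofs of the main results}\label{sec_proofs}

We begin with Theorem~\ref{th_transp}.

\begin{proof}
Index rows and columns by $\{0,1\}^s$, so that
$\R^{b\times b}=(\R^2\otimes\R^2)^{\otimes s}$. Let $\sigma_i$ exchange the
$i$-th digit of the row index with the $i$-th digit of the column index. The
$\sigma_i$ are commuting symmetric involutions. Put
$\sigma_R:=\prod_{i\in R}\sigma_i$, and let $\sigma:=\sigma_1\cdots\sigma_s$ be
the transposition.

The flip of $\R^2\otimes\R^2$ has the eigenvalues $1,1,1,-1$. Hence the
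eigenvalues of
$$
Z:=\sum_{i=1}^s(\mathrm{Id}-\sigma_i)/2,
$$
counted with multiplicity, have the binomial distribution with parameters
$(s,1/4)$. On the eigenspace $\{Z=z\}$ we have $\sigma=(-1)^z$.

Fix $\kappa\in(0,1/4)$ with $\kappa\log_2(2e/\kappa)<\delta$. Put
$k:=\lceil\kappa s\rceil$ and $z_0:=\lceil s/4-k/2\rceil$. By Newton's formula,
the polynomial
$$
p(z):=(-1)^{z_0}\sum_{j=0}^{k-1}(-2)^j\binom{z-z_0}{j}
$$
equals $(-1)^z$ at $z=z_0,\ldots,z_0+k-1$. We define $\Theta:=\sigma\,p(Z)$.

On the eigenspaces corresponding to these $k$ values of $z$ we have
$\Theta=\mathrm{Id}$. By Hoeffding's inequality, for large $s$,
$$
\rank(\mathrm{Id}-\Theta)\le 2b^2\exp\bigl(-2(k/2-1)^2/s\bigr)
\le b^{2-\beta},\qquad\beta:=\kappa^2/4.
$$

For integer $z\in[0,s]$ and $j<k$ we have $|\binom{z-z_0}{j}|\le\binom sj$.
This is clear for $z\ge z_0$. For $z<z_0$ the left side is
$\binom{z_0-z+j-1}{j}$, and $z_0+k\le s$. Therefore
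$$
\|\Theta\|\le2^k\sum_{j<k}\binom sj\le(2es/k)^k\le b^\delta .
$$

Finally, $p(Z)$ is a linear combination of the $\sigma_R$ with $|R|<k$. So
$\Theta$ is a linear combination of the $\sigma_R$ with $|R|>s-k$. Such an
operator sends an entry of the row $\omega$ to a column that differs from
$\omega$ in fewer than $k$ digits. The number of these columns is
$\sum_{j<k}\binom sj\le b^\delta$.
\end{proof}

For Theorem~\ref{th_poly} we need a partition of the line whose parts can be
singled out by rational functions of moderate degree. Since the measure is
arbitrary, the parts will not be intervals in general.

\begin{lemma}\label{lem_partition}
Let $b$ be large enough. Let $\mu'$ and $\nu$ be measures on $\R$ of total mass
at most $1$, and suppose that every atom of $\mu'$ has mass at most $1/b$. Then
there are Borel sets $B_1,\ldots,B_b$ that partition $\R$, a Borel set $Z$ with
$\nu(Z)\le1/b$, and a polynomial $\pi$ without real zeros, $\deg\pi\le b^4$,
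such that the following holds. For every nonempty
$\Gamma\subset\{1,\ldots,b\}$ there is a function $r_\Gamma=p/\pi$, where $p$
is a polynomial with $\deg p\le\deg\pi$, that satisfies
$$
0\le r_\Gamma\le1,\qquad
r_\Gamma\ge\frac12\ \mbox{ on }\bigcup_{j\in\Gamma}B_j\setminus Z,\qquad
\int r_\Gamma\,d\mu'\le\frac{10|\Gamma|}{b}.
$$
\end{lemma}

\begin{proof}
We choose intervals $I_1,I_2,\ldots$ one at a time. Let $U$ be the union of the
first $j-1$ of them. If $\mu'(\R\setminus U)\le2/b$, we stop.

Otherwise consider the closed bounded intervals $I$ with
$\mu'(I\setminus U)\ge2/b$. The infimum of their lengths is positive, because
$\mu'$ is finite and has no atom of mass $2/b$ or more. Take such an interval
$[y-t,y+t]$ whose length is less than twice the infimum. The interval
$[y-2t,y+2t]$ is covered by four intervals of length $t$, so
$$
\mu'([y-2t,y+2t]\setminus U)<8/b .
$$
The sets $\{x\colon \bigl||x-y|-R\bigr|<t/(2b^2)\}$ with $R=t+(i-1/2)t/b^2$,
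$i=1,\ldots,b^2$, are disjoint. One of them, say $Z_j$, has
$(\mu'+\nu)(Z_j)\le2/b^2$. With the corresponding $R$ we put
$$
I_j:=[y-R,y+R],\qquad B_j:=I_j\setminus U,\qquad
g_j(x):=\Bigl(1+\bigl((x-y)/R\bigr)^{2b^3}\Bigr)^{-1}.
$$
Then $2/b\le\mu'(B_j)\le8/b$. Outside $Z_j$ the ratio $|x-y|/R$ differs from
$1$ by at least $1/(4b^2)$, and so $|g_j-\one_{I_j}|\le e^{-b/4}$ there.

The process stops after $J\le b/2$ steps. Let $B_{J+1}$ be the complement of
$I_1\cup\ldots\cup I_J$, and let the remaining $B_j$ be empty. Put
$Z:=\bigcup Z_j$; then $(\mu'+\nu)(Z)\le1/b$. Define
$$
r_j:=g_j\prod_{i<j}(1-g_i)\quad(j\le J),\qquad
r_{J+1}:=\prod_{i\le J}(1-g_i),
$$
and $r_j:=0$ for $j>J+1$. These functions are nonnegative and sum to $1$. They
have the common denominator $\pi:=\prod_j g_j^{-1}$ of degree $2b^3J\le b^4$.
Outside $Z$ we have $|r_j-\one_{B_j}|\le be^{-b/4}\le b^{-2}$. It remains to
take $r_\Gamma:=\sum_{j\in\Gamma}r_j$.
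\end{proof}

The next statement isolates the only property of polynomials that we use.

\begin{statement}\label{stm_band}
For every $q\in[1,2)$ there is $\gamma=\gamma(q)>0$ such that the following
holds for all sufficiently large $b=2^s$. Let $(\X,\mu)$ be a probability
space, and let $H_1,\ldots,H_b$ be mutually orthogonal subspaces of $L_2(\X)$
of dimension at most $\ell$, where $\ell\ge b$. Let $P_\omega$ be the
orthoprojector onto $H_\omega$. Suppose that a measurable function
$x\colon\X\to\R$ and a subspace $Y\subset L_2(\X)$ satisfy
\begin{equation}\label{band}
xf\in L_2(\X),\qquad xf-P_\omega(xf)\in Y\qquad(f\in H_\omega,\ 1\le\omega\le b).
\end{equation}
Let $\X'$ be obtained from $\X$ by deleting the level sets of $x$ that have
measure greater than $1/b$. Then there is a subspace $Q$ with
$\dim Q\le b^4\dim Y+b^{1-\gamma}\ell$ such that
$$
\rho(f,Q)_{L_q(\X',\mu)}\le b^{-\gamma}\|f\|_2\qquad
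\mbox{for all $f\in H_1\cup\ldots\cup H_b$.}
$$
\end{statement}

\begin{proof}
The operator $f\mapsto P_\omega(xf)$ is symmetric on $H_\omega$. Choose an
orthonormal eigenbasis for each $\omega$. Together these bases form an
orthonormal system $\Phi$ of at most $b\ell$ functions. By~\eqref{band}, each
$\phi\in\Phi$ and its eigenvalue $\lambda_\phi$ satisfy
$(x-\lambda_\phi)\phi\in Y$.

Apply Lemma~\ref{lem_partition}, taking for $\mu'$ the distribution of $x$ on
$\X'$ and $\nu:=(b\ell)^{-1}\sum_{\phi}\delta_{\lambda_\phi}$. Let $Q_0$ be
spanned by the functions $x^iy/\pi(x)$, $y\in Y$, $0\le i<\deg\pi$, and by the
$\phi$ with $\lambda_\phi\in Z$. Then $\dim Q_0\le b^4\dim Y+\ell$.

Let $H_{\omega,j}$ be the span of those $\phi\in\Phi\cap H_\omega$ for which
$\lambda_\phi\in B_j\setminus Z$. These mutually orthogonal spaces are the
cells of our table. We claim that a vector lying in a few columns is close to
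$Q_0$:
\begin{equation}\label{local}
\rho(g,Q_0)_{L_q(\X')}\le2\Bigl(\frac{10|\Gamma|}b\Bigr)^\alpha\|g\|_2,
\qquad\mbox{if }g\in\bigoplus_{\omega}\bigoplus_{j\in\Gamma}H_{\omega,j}.
\end{equation}
Indeed, write $g=\sum c_\phi\phi$ and $r:=r_\Gamma$. The function
$\tilde g:=\sum c_\phi\phi/r(\lambda_\phi)$ has $\|\tilde g\|_2\le2\|g\|_2$,
and
$$
r(x)\tilde g-g=\sum_\phi\frac{c_\phi}{r(\lambda_\phi)}\cdot
\frac{r(x)-r(\lambda_\phi)}{x-\lambda_\phi}\cdot(x-\lambda_\phi)\phi .
$$
The middle factor is a polynomial in $x$ of degree less than $\deg\pi$, divided
by $\pi(x)$. The last factor belongs to $Y$. So $r(x)\tilde g-g\in Q_0$, and
\eqref{local} follows from~\eqref{holder}.

Take $\Theta$ and $\beta$ from Theorem~\ref{th_transp} with $\delta=\alpha/4$.
Put $D:=\lceil b^{\beta/2-1}\ell\rceil\le2b^{\beta/2-1}\ell$. Call a cell
\textit{light} if its dimension is at most $D$, and \textit{heavy} otherwise. A
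row contains at most $b^{1-\beta/2}$ heavy cells.

Embed each light cell isometrically into $\R^D$. This gives an isometric
embedding $\iota$ of the sum of the light cells into the space of $b\times b$
matrices with entries in $\R^D$. Let $Q_1$ be the range of
$\iota^*(\mathrm{Id}-\Theta)\iota$, and put $Q:=Q_0+Q_1$. We have
$\dim Q_1\le b^{2-\beta}D\le2b^{1-\beta/2}\ell$.

Let $f\in H_\omega$, $\|f\|_2=1$. Decompose it orthogonally as $f_0+f_1+f_2$,
where $f_0$ is a combination of the $\phi$ with $\lambda_\phi\in Z$, $f_1$ lies
in the heavy cells and $f_2$ in the light ones. Then $f_0\in Q_0$, and
\eqref{local} applies directly to $f_1$. The vector $g:=\iota^*\Theta\iota f_2$
satisfies $f_2-g\in Q_1$. It has norm at most $b^\delta$ and lies in at most
$b^\delta$ columns, so \eqref{local} applies to it as well. Hence
$$
\rho(f,Q)_{L_q(\X')}\le2(10b^{-\beta/2})^\alpha+2(10b^{\delta-1})^\alpha b^\delta
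\le Cb^{-\alpha\beta/2}.
$$
For large $b$, both required bounds hold with $\gamma:=\alpha\beta/3$.
\end{proof}

Now we prove Theorem~\ref{th_poly}.

\begin{proof}
Choose $b=2^s$ with $b\le N^{1/6}<2b$. Split $\{0,\ldots,N-1\}$ into $b$ blocks
of consecutive integers, each of size at most $\ell:=\lceil N/b\rceil$. Let
$H_\omega$ be spanned by the $p_k$ with $k$ in the $\omega$-th block. By the
three-term recurrence, \eqref{band} holds for the function $x$ if $Y$ is
spanned by the $p_k$ whose index immediately precedes or follows a block. Thus
$\dim Y\le2b$.

Take the space $Q$ from Statement~\ref{stm_band} and add to it the indicators
of the atoms of $\mu$ of mass greater than $1/b$. There are fewer than $b$ such
atoms, and their indicators remove the error outside $\X'$. We obtain a space
of dimension at most $2b^5+b+2Nb^{-\gamma}$ that approximates
$p_0,\ldots,p_{N-1}$ with the error $b^{-\gamma}$.
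\end{proof}

We turn to manifolds. Besides Weyl's law $N\asymp\Lambda^d$, two classical
facts are needed. The first is H\"ormander's bound~\cite{H68}:
\begin{equation}\label{weyl}
\sum_{\lambda_i\in[\lambda,\lambda+1]}\varphi_i(x)^2\le C(1+\lambda)^{d-1},
\qquad x\in\M,\ \lambda\ge0.
\end{equation}
The second is the finite speed of propagation, see~\cite{CGT82}: if $f$
vanishes outside a set $U$, then $\cos(t\D)f$ vanishes outside the closed
$|t|$-neighbourhood of $U$.

Fix $\delta\in(0,1)$ and an integer $L\ge1$, and take $\beta=\beta(\delta)$
from Theorem~\ref{th_transp}. Let $b$ be a large power of two. Until the end of
the proof of the upper bound, constants may depend on $\M$ and $L$, but not on
$b$.

Cut $\M$ into finitely many Borel pieces, each with a bi-Lipschitz map onto a
subset of $[0,1)^d$. The \textit{boxes of level} $l$ are the preimages of the
$b$-adic cubes of side $b^{-l}$; some of them may be empty. There are $Cb^{dl}$
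boxes of level $l$, each of diameter at most $Cb^{-l}$. A ball of radius
$Cb^{-l}$ meets a bounded number of them. Every box of level $l-1$ has $b^d$
children, which we label by pairs $(\tau,\tau')$, where $\tau$ takes $b$ values
and $\tau'$ takes $b^{d-1}$ values.

The following lemma trades a factor $b$ in frequency resolution for almost the
same factor in the measure of the support.

\begin{lemma}\label{lem_step}
For $l=1,\ldots,L$ there is a subspace $Q_l\subset L_2(\M)$,
$\dim Q_l\le Cb^{(L+2)d-\beta}$, with the following property. Let
$I\subset[0,6b^{L+2}]$ be an interval of length at most $3b^{l+1}$, and let $U$
be a union of $u$ boxes of level $l-1$. Suppose that
$$
f\in E(I),\qquad\|f\|_2\le A,\qquad\|f\|_{L_2(\M\setminus U)}\le\varkappa A.
$$
Then there are a function $g$ and a union $U'$ of at most $Cub^{d-1+\delta}$
boxes of level $l$ such that, with $A':=Cb^\delta A$,
$$
\rho(f-g,Q_l)_{L_2}\le b^{-3L}A,\qquad\|g\|_2\le A',\qquad
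\|g\|_{L_2(\M\setminus U')}\le(\varkappa+b^{-3L})A'.
$$
Moreover, $g\in E(I')$, where $I'$ is the $(b+3)b^{l+1}$-neighbourhood of $I$
in $[0,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $A=1$. Put $h:=b^{l+1}$ and $R:=10b^{L+2}$. Below, $B$ runs
over the boxes of level $l$, and $k$ runs over $0,\ldots,R/h-1$. Note that $b$
divides $R/h$. There are at most $Cb^{(d+1)(L+1)}$ pairs $(B,k)$. Put
$$
\eps:=b^{-(d+1)(L+1)-3L-2}.
$$
Then a sum, over all pairs, of terms of size $Cb^\delta\eps$ is $o(b^{-3L})$.
We call such errors negligible. For a set $S\subset\M$, let $S^*$ be its closed
$b^{-l}$-neighbourhood.

\textit{The cells.}
Fix a smooth even function $\theta\ge0$ supported in $(-1,1)$ with
$\sum_{j\in\mathbb Z}\theta(t-j)=1$. For $k\ge0$ let $\theta_k$ be the even
function equal to $\theta(\lambda/h-k)$ for $\lambda\ge0$. Put
$\psi_k:=\theta_{k-1}+\theta_k+\theta_{k+1}$, where $\theta_{-1}:=0$. Then
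$0\le\psi_k\le1$ and $\psi_k\theta_k=\theta_k$. On $[0,\infty)$ the function
$\psi_k$ vanishes outside $W_k:=((k-2)h,(k+2)h)$.

Let $F$ be one of the functions $\theta_k$, $\psi_k$. It is even, and it is a
sum of at most six shifts of $\theta(\lambda/h)$. So
$F(\D)=(2\pi)^{-1}\int\widehat F(t)\cos(t\D)\,dt$ with
$|\widehat F(t)|\le6h|\widehat\theta(ht)|$. Since $hb^{-l}=b$ and
$\widehat\theta$ decays faster than any power, finite propagation speed gives,
for large $b$ and every Borel set $S$,
\begin{equation}\label{tail}
\|\one_{\M\setminus S^*}F(\D)\one_S\|_{2\to2}
\le\int_{|t|>b}|\widehat\theta(t)|\,dt\le\eps^2 .
\end{equation}

Consider the finite rank contraction $T_{B,k}:=\psi_k(\D)\one_B$. Let $V_{B,k}$
be the span of its left singular vectors with singular values at least $\eps$,
and let $\Pi_{B,k}$ be the orthoprojector onto $V_{B,k}$. Then
$\|T_{B,k}-\Pi_{B,k}T_{B,k}\|\le\eps$. Every $v\in V_{B,k}$ equals $T_{B,k}w$
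for some $w$ with $\|w\|_2\le\|v\|_2/\eps$. Hence, by~\eqref{tail},
\begin{equation}\label{cell}
v\in E(W_k),\qquad\|v\|_{L_2(\M\setminus B^*)}\le\eps\|v\|_2 .
\end{equation}
Summing over an orthonormal basis of $V_{B,k}$ and using~\eqref{weyl}, we get
$$
\dim V_{B,k}\le2\int_{B^*}\sum_{\lambda_i\in W_k}\varphi_i^2\,d\mu
\le D:=\lceil Cb^{-dl}hR^{d-1}\rceil .
$$
Since $b^{-dl}hR^{d-1}\ge1$, the number of pairs $(B,k)$ times $D$ is at most
$CR^d$.

\textit{Analysis and synthesis.}
Let $V$ be the formal orthogonal sum of all the $V_{B,k}$. Define
$\mathcal A\colon L_2\to V$ and $\mathcal S\colon V\to L_2$ by
$$
(\mathcal Af)_{B,k}:=\Pi_{B,k}T_{B,k}\theta_k(\D)f,\qquad
\mathcal Sv:=\sum_{B,k}v_{B,k}.
$$
We have $\|\mathcal A\|\le1$, because $\sum_k\theta_k^2\le1$ and the boxes are
disjoint. We have $\|\mathcal S\|\le C$ by~\eqref{cell}, because the intervals
$W_k$ have bounded overlap and so do the sets $B^*$. For $f\in E(I)$,
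$$
\sum_{B,k}T_{B,k}\theta_k(\D)f=\sum_k\psi_k(\D)\theta_k(\D)f=f .
$$
So $f-\mathcal{SA}f$ is negligible.

\textit{Moving rows to columns.}
Embed each $V_{B,k}$ isometrically into $\R^D$, and let $\iota$ be the
resulting embedding of $V$. Write $k=bk'+\omega$ with $0\le\omega<b$, and
describe $B$ by its parent and its label $(\tau,\tau')$. If we fix the parent,
$\tau'$ and $k'$, the remaining indices $(\omega,\tau)$ form a $b\times b$
matrix with entries in $\R^D$. Apply $\iota$, then $\Theta$ to each of these
matrices, and then $\iota^*$. The resulting operator $\widetilde\Theta$ on $V$
satisfies
$$
\|\widetilde\Theta\|\le b^\delta,\qquad
\rank(\mathrm{Id}-\widetilde\Theta)\le Cb^{-\beta}R^d .
$$
Let $Q_l$ be the range of $\mathcal S(\mathrm{Id}-\widetilde\Theta)$, and put
$g:=\mathcal S\widetilde\Theta\mathcal Af$. The bounds for $\dim Q_l$,
$\rho(f-g,Q_l)$ and $\|g\|_2$ follow.

Call $k$ \textit{active} if $kh$ is at distance less than $h$ from $I$. There
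are at most five active values, and $\theta_k(\D)f=0$ for the others. The
operator $\widetilde\Theta$ changes $k$ by less than $b$. Together
with~\eqref{cell} this gives $g\in E(I')$.

It remains to locate $g$. Let $U^+$ be the union of the boxes of level $l-1$
that meet $U^*$; their number is at most $Cu$. Let $v\in V$ be the part of
$\mathcal Af$ with $k$ active and with the parent of $B$ in $U^+$. Split $f$
into $\one_Uf$ and a remainder of norm at most $\varkappa$. Applying
\eqref{tail} to $\theta_k(\D)\one_Uf$ for the active $k$, we see that
$\|\mathcal Af-v\|\le\varkappa$ up to a negligible term.

The vector $\widetilde\Theta v$ involves only boxes $B$ whose parent lies in
$U^+$ and whose label has $\tau\in\Gamma(k\bmod b)$ for an active $k$. There
are at most $Cub^{d-1+\delta}$ such boxes. Let $U'$ be the union of the boxes
of level $l$ that meet one of the corresponding sets $B^*$. By~\eqref{cell},
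$\mathcal S\widetilde\Theta v$ is negligible outside $U'$. Since
$\|g-\mathcal S\widetilde\Theta v\|_2\le Cb^\delta\|\mathcal Af-v\|$, the lemma
is proved.
\end{proof}

We can now prove Theorem~\ref{th_manifold}.

\begin{proof}
\textit{Upper bound.}
We may assume that $\eta<1$. Put $\delta:=\eta/4$ and $L:=\lceil4/\eta\rceil$.
Let $b$ be the least power of two with $b^{L+2}\ge\Lambda$; then
$b^{L+2}\le C\Lambda$. Put $Q:=Q_1+\ldots+Q_L$, so that
$\dim Q\le C\Lambda^{d-\beta/(L+2)}$.

Given $f_0\in\mathcal C_\Lambda$, apply Lemma~\ref{lem_step} for
$l=1,\ldots,L$, starting from $U=\M$, $A=1$ and $\varkappa=0$. Each step is
applied to the output of the previous one. This is legitimate for large $b$.
Indeed, after step $l$ the spectral interval has length at most
$(2b+9)b^{l+1}\le3b^{l+2}$, and its right end never exceeds
$\Lambda+1+2\sum_{l\le L}b^{l+2}\le6b^{L+2}$.

We arrive at a function $f_L$ and a set $U_L$ such that
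$$
\|f_L\|_2\le Cb^{L\delta},\qquad
\mu(U_L)\le Cb^{L(d-1+\delta)}b^{-Ld}=Cb^{-L(1-\delta)},
$$
$$
\|f_L\|_{L_2(\M\setminus U_L)}+\rho(f_0-f_L,Q)_{L_2}\le Cb^{L\delta-3L}.
$$
By~\eqref{holder} with $u=\one_{U_L}$, and since $\alpha\le1/2$,
$$
\rho(f_0,Q)_{L_q}\le Cb^{-L\alpha+2L\delta}
\le C\Lambda^{-\alpha+1/(L+2)+2\delta}\le C\Lambda^{-\alpha+3\eta/4}.
$$
For large $\Lambda$ this gives the upper bound with $a:=\beta/(2L+4)$.

\textit{Lower bound.}
Let $Q\subset L_q$, $\dim Q\le N/2$. The functions of $E([0,\Lambda])$ that
annihilate $Q$ form a space of dimension at least $N/2$. Let $\Pi$ be the
orthoprojector onto this space. Then $\sum_{i\le N}\|\Pi\varphi_i\|_2^2\ge N/2$.
So for some integer $k\in[0,\Lambda]$ the set
$J:=\{i\le N\colon k\le\lambda_i<k+1\}$ satisfies
$$
\sum_{i\in J}\|\Pi\varphi_i\|_2^2\ge c\Lambda^{d-1}.
$$
Also $|J|\le C\Lambda^{d-1}$ by~\eqref{weyl}.

Let $\xi:=\sum_{i\in J}\pm\varphi_i$ with independent random signs, and let
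$\zeta:=\Pi\xi$. The variance $w(x):=\E\zeta(x)^2$ satisfies
$\int w\,d\mu\le|J|$ and
$$
w(x)\le\sum_{i\le N}(\Pi\varphi_i)(x)^2\le\sum_{i\le N}\varphi_i(x)^2
\le C\Lambda^d .
$$
By Khintchine's inequality,
$$
\E\|\zeta\|_{q'}^{q'}\le C_q\int w^{q'/2}\,d\mu\le C\Lambda^{dq'/2-1}.
$$
Since $\zeta$ annihilates $Q$ and $|J|^{-1/2}\xi\in\mathcal C_\Lambda$, we have
$$
c\Lambda^{d-1}\le\E\langle\xi,\zeta\rangle\le
|J|^{1/2}\sup_{f\in\mathcal C_\Lambda}\rho(f,Q)_{L_q}\cdot\E\|\zeta\|_{q'} .
$$
So the supremum is at least $c\Lambda^{1/q'-1/2}=c\Lambda^{-\alpha}$.
\end{proof}

\section{Examples of non-rigid sets}\label{sec_examples}

\paragraph{Polynomials in several variables.}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$ with finite
moments. Let $\mathcal V_j$ be the space of polynomials of degree at most $j$
that are orthogonal to all polynomials of lower degree. Choose any orthonormal
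basis in each $\mathcal V_j$, and let $\mathcal P_k$ be the union of these
bases over $j\le k$. It consists of $N=\binom{k+d}{d}$ functions.

\begin{corollary}
For $1\le q<2$ there is $c=c(q,d)>0$ such that for $k\ge k_0(q,d)$
$$
d_n(\mathcal P_k,L_q(\mu))\le N^{-c},\quad\mbox{if $n\ge N^{1-c}$.}
$$
\end{corollary}

\begin{proof}
We have
$x_1\mathcal V_j\subset\mathcal V_{j-1}+\mathcal V_j+\mathcal V_{j+1}$, and the
level sets of $x_1$ have measure zero. Take $b=2^s$ with $b\le k^{1/6}<2b$, and
split the degrees $0,\ldots,k$ into $b$ nearly equal blocks.
Statement~\ref{stm_band} applies with $x=x_1$, $\ell=C_dk^d/b$ and
$\dim Y\le C_dbk^{d-1}$.
\end{proof}

\paragraph{Wiener classes.}
For $s>0$ and a system of orthonormal polynomials on the line, consider the
class
$$
\mathcal W^s_\mu:=\Bigl\{\sum c_kp_k\colon\sum(1+k)^s|c_k|\le1\Bigr\}.
$$
Its widths in $L_2(\mu)$ have order $n^{-s}$. In $L_q$ they decay faster. For
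the trigonometric system this was shown in~\cite{M26}.

\begin{corollary}
For $1\le q<2$ there is $\gamma=\gamma(q,s)>0$ such that, for every $\mu$ as in
Theorem~\ref{th_poly},
$$
d_n(\mathcal W^s_\mu,L_q(\mu))\le C(q,s)\,n^{-s-\gamma},\qquad n\ge1.
$$
\end{corollary}

\begin{proof}
Let $n$ be large, take $c$ from Theorem~\ref{th_poly}, and put
$N:=\lfloor n^{1/(1-c)}\rfloor$. Add $p_0,\ldots,p_{n-1}$ to the space given by
that theorem; the dimension is at most $2n$. The function $(1+k)^{-s}p_k$ is
then approximated exactly for $k<n$, with the error $Cn^{-s}N^{-c}$ for
$n\le k<N$, and with the error $N^{-s}$ for $k\ge N$. The class is the closed
absolutely convex hull of these functions.
\end{proof}

\paragraph{Products of systems.}
Earlier non-rigidity theorems for Kronecker products, such as~\cite{A21,K21},
deal with many factors. In $L_q$, two arbitrary factors of the same size
already give a power saving.

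\begin{statement}\label{stm_product}
Let $\delta,\beta,b$ be as in Theorem~\ref{th_transp}. Let $f_1,\ldots,f_b$ be
functions on a set of $b$ equiprobable points with $\|f_j\|_2\le1$, and let
$g_1,\ldots,g_b$ be an orthonormal system on any probability space. Then, on
the product space, for $1\le q<2$,
$$
d_n(\{f_j\otimes g_k\}_{j,k=1}^b,L_q)\le b^{-\alpha+2\delta},
\quad\mbox{if $n\ge b^{2-\beta}$.}
$$
\end{statement}

\begin{proof}
The map
$X\mapsto\sqrt b\sum_{\omega,\tau}X_{\omega\tau}\one_{\{\tau\}}\otimes g_\omega$
embeds $\R^{b\times b}$ isometrically into $L_2$. The function
$f_j\otimes g_\omega$ corresponds to a matrix $X$ supported in the row
$\omega$. The matrix $\Theta X$ corresponds to a function of norm at most
$b^\delta$ supported on a set of measure at most $b^{\delta-1}$. We approximate
$X$ by $X-\Theta X$ and use~\eqref{holder}.
\end{proof}

Both factors here may be rigid. For instance, we can take the Rademacher system
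for $(g_k)$ and a rigid system of step functions from~\cite{M24} for $(f_j)$.
If we take Walsh functions for $(f_j)$ instead, we see that the rigidity
statement for block-unconditional vectors in~\cite[Section~3]{MR24} fails for
every $q<2$ when the blocks are only assumed to be isotropic.

\paragraph{Rademacher chaos.}
Let $\xi_1,\xi_2,\ldots$ be independent random signs. They are rigid even for
convergence in measure~\cite{M24}, and their pairwise products are rigid in
$L_q$ for $1<q\le2$ by the weak moment bound of~\cite{MR24}. However, the
products are not rigid in measure. The table in the proof has exponentially
many columns, so we need another way to move rows to columns. We borrow it from
the coded caching scheme of M.~Maddah-Ali and U.~Niesen~\cite{MN14}.

\begin{statement}\label{stm_chaos}
For every $\eps>0$ and all sufficiently large $m$ there is a space of random
variables of dimension at most $\eps\binom m2$ such that each product
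$\xi_i\xi_j$, $1\le i<j\le m$, coincides with an element of this space with
probability at least $1-\eps$.
\end{statement}

\begin{proof}
Fix a power of two $r\ge2/\eps$, and put $M:=r^2$ and $K:=2^M/r$. Let $\Omega$
be the family of all $K$-element subsets of the cube $\{-1,1\}^M$. Consider a
uniformly distributed sign vector $y=(y_1,\ldots,y_M)$ and any random variables
$x_\omega$, $\omega\in\Omega$. For a $(K+1)$-element subset $S$ of the cube put
$$
w_S:=\sum_{\tau\in S}\one_{\{y=\tau\}}\,x_{S\setminus\{\tau\}} .
$$
The number of these variables is $|\Omega|(2^M-K)/(K+1)\le r|\Omega|$.

On the event $\{y\notin\omega\}$, which has probability $1-1/r$, we have
$w_{\omega\cup\{\tau\}}=\one_{\{y=\tau\}}x_\omega$ for every
$\tau\notin\omega$. So on this event
$$
y_jx_\omega=\sum_{\tau\notin\omega}\tau_j\,w_{\omega\cup\{\tau\}} .
$$
Thus the $M|\Omega|$ products $y_jx_\omega$ are approximated as required by a
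space of dimension at most $M|\Omega|/r$.

All but $O_\eps(m)$ of the pairs $i<j$ can be tiled by disjoint rectangles of
size $M\times|\Omega|$. We apply the construction to each rectangle and add the
remaining products to the space.
\end{proof}

\paragraph{Remarks.}
The exponent $c(q)$ given by our proof of Theorem~\ref{th_poly} is small. We do
not know whether the error $N^{-\alpha+\eta}$ can be reached for every measure.
In Theorem~\ref{th_manifold} the exponent of the error is sharp, but we have
not determined the best value of $a(\eta)$.

The errors in Statement~\ref{stm_chaos} are rare but large. So that statement
does not answer the question of~\cite{M26} on the rigidity of the Rademacher
chaos in $L_1$.

\end{document}
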